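\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\m}{\mathfrak m}
\newcommand{\fkb}{\mathfrak b}
\newcommand{\fkc}{\mathfrak c}
\newcommand{\fkq}{\mathfrak q}
\newcommand{\rmK}{\mathrm K}
\newcommand{\rmr}{\mathrm r}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmD}{\mathrm D}
\newcommand{\rmH}{\mathrm H}
\newcommand{\rmP}{\mathrm P}
\newcommand{\bbK}{\mathbb K}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Ext}{Ext}
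\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\gr}{gr}

\title[Ulrich ideals and extended canonical ideals]{Ulrich ideals and extended canonical ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2016, S. Goto, R. Takahashi, and N. Taniguchi asked whether all Ulrich ideals of an almost Gorenstein local ring have the same number of generators. We prove that they do, in every dimension: the number is the dimension plus the Cohen-Macaulay type. If the ring is not Gorenstein, its quotient by an Ulrich ideal is a complete intersection, and the existence of one Ulrich ideal determines the Poincar\'e series of the ring. The method extends to N. Endo's theory of Goto rings, and it applies whenever the Sally module of an extended canonical ideal is cyclic in degree one. Examples show that the results are sharp.
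\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}\label{sec1}

The aim of this paper is to determine the number of generators of an Ulrich ideal in an almost Gorenstein local ring. Ulrich ideals and almost Gorenstein rings both serve to sort out Cohen-Macaulay rings that are not Gorenstein. It has been expected for a decade that the almost Gorenstein property leaves very little room for Ulrich ideals, but this has been confirmed only in special cases.

Let $(R,\m,k)$ be a Cohen-Macaulay local ring with $d=\dim R$ and Cohen-Macaulay type $\rmr(R)$. Following S. Goto, K. Ozeki, R. Takahashi, K.-i. Watanabe, and K.-i. Yoshida \cite{GOTWY}, an $\m$-primary ideal $I$ is called an {\it Ulrich ideal} if $\gr_I(R)$ is Cohen-Macaulay with $\mathrm a$-invariant $1-d$ and $I/I^2$ is free over $R/I$. When $I$ contains a parameter ideal $\fkb$ as a reduction, this means that $I\ne\fkb$, $I^2=\fkb I$, and $I/\fkb$ is free over $R/I$. Thus parameter ideals are excluded. The model case is the maximal ideal of a singular ring of minimal multiplicity. Every Ulrich ideal satisfies
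$$
\rmr(R)=(\mu_R(I)-d)\cdot\rmr(R/I),
$$
so $\mu_R(I)-d$ is a divisor of $\rmr(R)$. The problem is to decide which divisors occur.

Almost Gorenstein rings go back to V. Barucci and R. Fr\"oberg \cite{BF}. Their definition was extended to all one-dimensional Cohen-Macaulay local rings in \cite{GMP}, and to arbitrary dimension in \cite{GTT}. In the last form, which we adopt, $R$ is {\it almost Gorenstein} if it has a canonical module $\rmK_R$ that fits into an exact sequence
$$
0\to R\to\rmK_R\to C\to 0 \quad\text{with}\quad \mu_R(C)=\rme^0_\m(C).
$$
Goto, Takahashi, and Taniguchi proved in \cite{GTT2} that a one-dimensional almost Gorenstein ring which is not Gorenstein has no Ulrich ideal other than possibly $\m$. This fails in higher dimension, and they raised the following question.

\begin{ques}[\cite{GTT2}]\label{question}
Let $R$ be an almost Gorenstein local ring. Is $\mu_R(I)$ the same for all Ulrich ideals $I$ of $R$?
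\end{ques}

The answer is affirmative when $d=1$ or $\rmr(R)$ is prime, and \cite[Section 3]{GTT2} gives further evidence. For two-dimensional rational singularities, the Ulrich ideals are described in \cite{GOTWY2}. In dimension one, they have also been studied over $2$-almost Gorenstein and generalized Gorenstein rings (\cite{GIK,GIT,GK}). To the best of our knowledge, Question \ref{question} has remained open in general. Our main result answers it.

\begin{thm}\label{main1}
Let $(R,\m,k)$ be an almost Gorenstein local ring with $d=\dim R$ and $r=\rmr(R)$. Then every Ulrich ideal $I$ of $R$ satisfies
$$
\mu_R(I)=d+r.
$$
If $R$ is not Gorenstein and $I$ is an Ulrich ideal, then the following assertions also hold.
\begin{enumerate}
\item[$(1)$] $R/I$ is a complete intersection of embedding dimension at most $d-1$.
\item[$(2)$] $\rmP^R_k(z)=(1+z)^d/(1-rz)$. In particular, $R$ has embedding dimension $d+r$.
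\end{enumerate}
\end{thm}

The setting of our second theorem is taken from Endo's paper \cite{E}. Let $\omega\subsetneq R$ be an ideal with $\omega\cong\rmK_R$, and let $Q=(a_1,\ldots,a_d)$ be a parameter ideal with $a_1\in\omega$. If $Q$ is a reduction of $J=\omega+Q$, then $J$ is called an {\it extended canonical ideal}. Endo measures the distance of $R$ from being Gorenstein by $J^2/QJ$, the degree one part of the Sally module of $J$. He calls $R$ an {\it $n$-Goto ring} with respect to $Q$ if $J^3=QJ^2$ and $\ell_R(J^2/QJ)=n$. When $k$ is infinite, the $1$-Goto rings are the almost Gorenstein rings that are not Gorenstein. His key idea is to study $J^2/QJ$ modulo $\fkq=(a_2,\ldots,a_d)$, where $J$ becomes a canonical ideal of a one-dimensional ring. We show that the same module controls Ulrich ideals.

\begin{thm}\label{main2}
Let $R$ be a non-Gorenstein Cohen-Macaulay local ring with $d=\dim R>0$ and with a canonical ideal $\omega$. Let $Q=(a_1,\ldots,a_d)$ be a parameter ideal with $a_1\in\omega$, and set $J=\omega+Q$ and $\fkq=(a_2,\ldots,a_d)$. Let $I$ be an Ulrich ideal with $\mu_R(I)>d+1$. Then the following assertions hold.
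\begin{enumerate}
\item[$(1)$] $Q:_RJ\subseteq I+\fkq$. Hence $\ell_R(R/(I+\fkq))\le\ell_R(J^2/QJ)$.
\item[$(2)$] If $J^2/QJ$ is cyclic, then $R/I$ is Gorenstein and $\mu_R(I)=d+\rmr(R)$.
\end{enumerate}
\end{thm}

The difficulty in higher dimension is that $\fkq$ is dictated by the canonical module, not by $I$, so there is no reason for $I$ to remain Ulrich modulo $\fkq$. We therefore replace $R/(I+\fkq)$ by the Koszul complex of $R/I$ on the generators of $\fkq$. In the derived category, this complex receives a morphism from $R/(Q:_RJ)$. If $J^2/QJ$ is cyclic, then $R/(Q:_RJ)$ is a homomorphic image of $\rmK_R$. Composing the two maps, we find that the Koszul complex has finite injective dimension over $R/I$, which forces $R/I$ to be Gorenstein.

Two ingredients come from earlier work. One is the computation of $\Ext_R(R/I,R)$ in \cite{GTT2}. The other is the use of a map $R\to\rmK_R$ with small cokernel to control $\Ext_R(-,R)$. This appears in the proof that non-Gorenstein almost Gorenstein rings are G-regular (\cite{GTT}), and in \cite{AKS,GTT2,KV}. In particular, Theorem \ref{main2} (1) is a variant of the containments of annihilators in Ulrich ideals found in \cite[Section 3]{GTT2}.

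The paper is organized as follows. Section \ref{sec2} collects what we need about Ulrich ideals and canonical modules. Section \ref{sec3} contains the argument with Koszul complexes. In Section \ref{sec4} we prove Theorem \ref{main1}, and deduce that the Ulrich ideals of a two-dimensional non-Gorenstein almost Gorenstein ring form a chain. In Section \ref{sec5} we prove Theorem \ref{main2} and apply it to Goto rings. The examples of Section \ref{sec6} show that Theorem \ref{main1} (1) is best possible and that neither hypothesis used in Theorem \ref{main2} (2) can be dropped.

We fix the following notation. For an $R$-module $M$, we write $\ell_R(M)$ for its length, $\mu_R(M)$ for its minimal number of generators, $\rme^0_\m(M)$ for its multiplicity, and $\rmP^R_M(z)=\sum_{i\ge0}\ell_R(\Tor_i^R(M,k))z^i$ for its Poincar\'e series. For fractional ideals, $X:Y$ is the colon in the total ring of fractions. The derived category of $R$ is $\rmD(R)$. Complexes are indexed homologically, $\rmH^n=\rmH_{-n}$, and $X[1]$ is the shift of $X$. The Koszul complex of $R$ on a sequence $\xx$ is $\bbK(\xx;R)$; it is $R$ itself if the sequence is empty.

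\section{Preliminaries}\label{sec2}

Let $(R,\m,k)$ be a Cohen-Macaulay local ring with $d=\dim R$, admitting a canonical module $\rmK_R$. We begin with the known homological properties of Ulrich ideals.

\begin{fact}[{\cite[Theorem 1.1]{GTT2}, \cite[Theorem 7.1]{GOTWY}}]\label{fact}
Let $I$ be an Ulrich ideal of $R$. Set $S=R/I$ and $t=\mu_R(I)-d\ge1$. Then the following assertions hold.
\begin{enumerate}
\item[$(1)$] $\Ext^{d+i}_R(S,R)\cong S^{\oplus u_i}$ for $i\ge0$, where $u_0=t$ and $u_i=(t^2-1)t^{i-1}$ for $i\ge1$.
\item[$(2)$] $\rmr(R)=t\cdot\rmr(S)$.
\item[$(3)$] $\rmP^R_S(z)=(1+z)^d/(1-tz)$.
\end{enumerate}
\end{fact}

Here (2) follows from (1), since $\Ext^d_R(k,R)\cong\Hom_R(k,\Ext^d_R(S,R))$. The references assume that $I$ contains a parameter ideal as a reduction. The general case follows by passing to the faithfully flat extension $R[X]_{\m R[X]}$.

\begin{lem}\label{formal}
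Let $X$ be a complex over a ring $S$. If the modules $\rmH_i(X)$ are all projective, or all injective, then $X\cong\bigoplus_i\rmH_i(X)[i]$ in $\rmD(S)$.
\end{lem}

\begin{proof}
Let $Z_i\subseteq X_i$ be the module of cycles. In the first case, choose a section of each surjection $Z_i\to\rmH_i(X)$. In the second case, extend each of these surjections to $X_i$. Either choice gives a quasi-isomorphism.
\end{proof}

\begin{lem}\label{tor}
Let $I$ be an $\m$-primary ideal, $S=R/I$, and $E$ the injective hull of $k$ over $S$. Suppose that $\Ext^{d+i}_R(S,R)\cong S^{\oplus u_i}$ for all $i\ge0$. Then
$$
S\lotimes_R\rmK_R\cong\bigoplus_{i\ge0}E^{\oplus u_i}[i]\quad\text{in }\rmD(S).
$$
\end{lem}

\begin{proof}
Let $(-)^\vee$ be the Matlis dual over $R$. Local duality gives $\rmK_R^\vee\cong\rmH^d_\m(R)$. Since $R$ is Cohen-Macaulay and $S$ has finite length, we obtain
$$
\Tor_i^R(S,\rmK_R)^\vee\cong\Ext^i_R(S,\rmH^d_\m(R))\cong\Ext^{d+i}_R(S,R)\cong S^{\oplus u_i}.
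$$
Hence $\Tor_i^R(S,\rmK_R)\cong E^{\oplus u_i}$, and Lemma \ref{formal} applies.
\end{proof}

The next lemma is the reduction to dimension one from \cite[Sections 2 and 4]{E}. We give the proof, because we assume neither that $Q$ is a reduction of $J$ nor that $J^3=QJ^2$.

\begin{lem}\label{extended}
With the notation of Theorem \ref{main2}, set $C=\omega/(a_1)$ and $\fkc=Q:_RJ$. Then the following assertions hold.
\begin{enumerate}
\item[$(1)$] The sequence $a_2,\ldots,a_d$ is $C$-regular, and $C/\fkq C\cong J/Q\ne(0)$.
\item[$(2)$] $J^2/QJ$ is the canonical module of the Artinian ring $R/\fkc$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ The ring $R/\omega$ is Gorenstein of dimension $d-1$ by \cite[Proposition 3.3.18]{BH}. So $a_2,\ldots,a_d$ is a regular sequence on the last two terms of the exact sequence
$$
0\to C\to R/(a_1)\to R/\omega\to0 .
$$
Therefore it is $C$-regular, and $C/\fkq C$ is the kernel of $R/Q\to R/J$. As $R$ is not Gorenstein, we have $C\ne(0)$.

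$(2)$ Since $\Tor_1^R(R/\fkq,R/\omega)=(0)$, we have $\fkq\cap\omega=\fkq\omega$. Set $R_1=R/\fkq$. Then $JR_1\cong\omega/\fkq\omega$ is a canonical ideal of the one-dimensional ring $R_1$. Let $K=a_1^{-1}JR_1$, a fractional ideal containing $R_1$. We use the dualities $K:K=R_1$ and $K:(K:K^2)=K^2$ of \cite{HK}. The first gives $\fkc R_1=R_1:K=K:K^2$. By the second, the canonical module of $R/\fkc=R_1/\fkc R_1$ is
$$
\Ext^1_{R_1}(R_1/\fkc R_1,K)\cong(K:\fkc R_1)/K=K^2/K\cong J^2/\bigl(QJ+(\fkq\cap J^2)\bigr).
$$
Finally, $J^2=\fkq J+\omega^2$, so that $\fkq\cap J^2=\fkq J+(\fkq\cap\omega^2)\subseteq\fkq J+\fkq\omega\subseteq QJ$.
\end{proof}

For almost Gorenstein rings the corresponding information is contained in \cite[Sections 2 and 3]{GTT}.

\begin{lem}\label{almost}
Suppose that $k$ is infinite and that $R$ is almost Gorenstein but not Gorenstein. Let $0\to R\overset{\varphi}{\to}\rmK_R\to C\to0$ be exact with $\mu_R(C)=\rme^0_\m(C)$. Then $d>0$ and $\varphi(1)\notin\m\rmK_R$. Moreover, there is a $C$-regular sequence $\xx=x_1,\ldots,x_{d-1}$ in $\m$ such that $C/(\xx)C\cong k^{\oplus(\rmr(R)-1)}$.
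\end{lem}

\begin{proof}
Since $R$ is not Gorenstein, $C\ne(0)$. Comparing lengths at the minimal primes shows that $\dim C<d$, so $C$ is Cohen-Macaulay of dimension $d-1\ge0$. General elements $x_1,\ldots,x_{d-1}$ of $\m$ form an $R$-regular sequence and generate a reduction of $\m$ modulo $(0):_RC$. Then $\xx$ is $C$-regular and $\ell_R(C/(\xx)C)=\rme^0_\m(C)=\mu_R(C)$. Hence $\m C=(\xx)C$.

Modulo $\xx$, the map $\varphi$ stays injective. It identifies the canonical module of $R_1=R/(\xx)$ with a fractional ideal $K\supseteq R_1$ such that $\m K\subseteq R_1$. If $\varphi(1)\in\m\rmK_R$, then $\m K=R_1$. In that case $\m R_1$ is invertible, so $R_1$ and $R$ are regular, which is impossible. Thus $\varphi(1)\notin\m\rmK_R$, and $\mu_R(C)=\rmr(R)-1$.
\end{proof}

\section{Koszul complexes and canonical modules}\label{sec3}

In this section we work in the following situation, which covers both of our theorems.

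\begin{setup}\label{setup}
Let $(R,\m,k)$ be a Cohen-Macaulay local ring with $d=\dim R>0$. Let
$$
0\to R\to\rmK_R\to C\to0
$$
be an exact sequence with $C\ne(0)$, and let $\xx=x_1,\ldots,x_{d-1}$ be a $C$-regular sequence in $\m$. We set $\fkq=(\xx)$, $D=C/\fkq C$, and $\fkc=(0):_RD$. As $\dim C<d$, the ring $R/\fkc$ is Artinian.

Let $I$ be an $\m$-primary ideal and $S=R/I$. We assume that $\Ext^i_R(S,R)$ is $S$-free for every $i$, and that $\Ext^n_R(S,R)\ne(0)$ for some $n>d$. We write $\bbK=\bbK(\xx;R)\otimes_RS$, so that $\rmH_0(\bbK)=R/(I+\fkq)$.
\end{setup}

By Fact \ref{fact} (1), every Ulrich ideal with $\mu_R(I)>d+1$ satisfies the assumptions on $I$.

\begin{prop}\label{lift}
There is a morphism $\theta:R/\fkc\to\bbK$ in $\rmD(R)$ such that $\rmH_0(\theta)(1)=1$. In particular, $\fkc\subseteq I+\fkq$.
\end{prop}

\begin{proof}
Apply Lemma \ref{formal} to $\RHom_R(S,R)$, regarded as an object of $\rmD(S)$. We obtain a morphism $\RHom_R(S,R)\to S[-n]$ which is surjective on $\rmH^n$. From now on we view it in $\rmD(R)$.

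The injective dimension of $\rmK_R$ is $d<n$, so $\Ext^n_R(S,\rmK_R)=(0)$. Hence the connecting morphism $\RHom_R(S,C)\to\RHom_R(S,R)[1]$ is surjective on $\rmH^{n-1}$. Let $F$ be a minimal $R$-free resolution of $S$ and set $Y=\Hom_R(F,C)[n-1]$. Composing the two morphisms and shifting, we get a morphism
$$
\pi:Y\to S
$$
in $\rmD(R)$ and a class $\xi\in\rmH_0(Y)$ with $\rmH_0(\pi)(\xi)=1$.

Now tensor with $\bbK(\xx;R)$ to get $\pi':Y\otimes_R\bbK(\xx;R)\to\bbK$. Let $\xi'$ be the image of $\xi$ under the inclusion $Y\to Y\otimes_R\bbK(\xx;R)$. This inclusion is natural in $Y$, so $\rmH_0(\pi')(\xi')=1$.

Since $\xx$ is $C$-regular, $C\otimes_R\bbK(\xx;R)\to D$ is a quasi-isomorphism. Therefore
$$
Y\otimes_R\bbK(\xx;R)\cong\Hom_R\bigl(F,C\otimes_R\bbK(\xx;R)\bigr)[n-1]\simeq\Hom_R(F,D)[n-1]=:Z .
$$
Every term of $Z$ is a direct sum of copies of $D$, and hence is killed by $\fkc$. Thus a cycle of $Z$ representing $\xi'$ defines a chain map $R/\fkc\to Z$. Its composite with $\pi'$ is the required morphism $\theta$. The last assertion follows because $\rmH_0(\theta):R/\fkc\to R/(I+\fkq)$ is $R$-linear and sends $1$ to $1$.
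\end{proof}

We shall use the following test for the Gorenstein property. The last step of its proof is a special case of Foxby's theorem that a local ring is Gorenstein if it has a nonzero perfect complex of finite injective dimension (\cite{F}).

\begin{lem}\label{test}
Let $E$ be the injective hull of $k$ over $S$. Suppose that there is a morphism $\gamma:E\to\bbK$ in $\rmD(S)$ such that $\rmH_0(\gamma)$ is surjective. Then $S$ is Gorenstein.
\end{lem}

\begin{proof}
Choose $e\in E$ with $\rmH_0(\gamma)(e)=1$, and let $\beta:S\to E$ be the $S$-linear map with $\beta(1)=e$. A morphism $S\to\bbK$ in $\rmD(S)$ is determined by the image of $1$ in $\rmH_0(\bbK)$. Hence $\gamma\beta$ is the inclusion $S\to\bbK$. It follows that the composite
$$
\bbK\xrightarrow{\ \bbK\otimes\beta\ }\bbK\otimes_SE\xrightarrow{\ \bbK\otimes\gamma\ }\bbK\otimes_S\bbK\longrightarrow\bbK
$$
is the identity, where the last map is the multiplication of the Koszul algebra. So $\bbK$ is a retract of $\bbK\otimes_SE$ in $\rmD(S)$. The latter is a bounded complex of injective modules in non-negative homological degrees. Therefore $\Ext^i_S(k,\bbK)=(0)$ for all $i>0$.

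On the other hand, $\xx$ acts as zero on $k$, so
$$
\RHom_S(k,\bbK)\cong\bigoplus_{j=0}^{d-1}\RHom_S(k,S)^{\oplus\binom{d-1}{j}}[j].
$$
In particular, $\Ext^i_S(k,S)$ is a direct summand of $\Ext^i_S(k,\bbK)$. It vanishes for all $i>0$, and so $S$ is Gorenstein.
\end{proof}

We are ready for the main result of this section.

\begin{thm}\label{core}
Under Setup \ref{setup}, if $R/\fkc$ is Gorenstein, then so is $R/I$.
\end{thm}

\begin{proof}
The module $D$ is faithful over the Artinian Gorenstein ring $R/\fkc$. Choose $y\in D$ which is not killed by the socle of $R/\fkc$. Then $Ry\cong R/\fkc$ is injective over $R/\fkc$, so it is a direct summand of $D$. This gives a surjection $\rmK_R\to D\to R/\fkc$.

Composing it with the morphism $\theta$ of Proposition \ref{lift}, we get a morphism $\rmK_R\to\bbK$ in $\rmD(R)$ which is surjective on $\rmH_0$. Since $\bbK$ is a complex of $S$-modules, adjunction factors it through a morphism
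$$
S\lotimes_R\rmK_R\to\bbK
$$
in $\rmD(S)$, and this is again surjective on $\rmH_0$.

By Lemma \ref{tor}, the source is $\bigoplus_{i\ge0}E^{\oplus u_i}[i]$, where $u_i$ is the rank of $\Ext^{d+i}_R(S,R)$. Only the summand $E^{\oplus u_0}$ contributes to $\rmH_0$. As $\rmH_0(\bbK)$ is a cyclic module over a local ring, one of the $u_0$ components $E\to\bbK$ is surjective on $\rmH_0$. Now Lemma \ref{test} shows that $S$ is Gorenstein.
\end{proof}

\section{Ulrich ideals in almost Gorenstein rings}\label{sec4}

We now answer Question \ref{question}.

\begin{proof}[Proof of Theorem \ref{main1}]
Set $S=R/I$ and $t=\mu_R(I)-d$. If $R$ is Gorenstein, then $t=1=r$ by Fact \ref{fact} (2). So we assume that $R$ is not Gorenstein; then $r\ge2$. Neither the hypotheses nor the conclusions are affected by passing to $R[X]_{\m R[X]}$, so we may assume that $k$ is infinite. Take $\varphi$, $C$, and $\xx$ as in Lemma \ref{almost}. Then
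\begin{equation}\label{eq1}
C\otimes_R\bbK(\xx;R)\simeq k^{\oplus(r-1)} .
\end{equation}

We first show that $t\ge2$, as observed in \cite{GTT2}. Suppose that $t=1$. By Fact \ref{fact} (1) and Lemma \ref{tor}, we have $\Tor_i^R(S,\rmK_R)=(0)$ for $i\ge1$. Hence $\Tor_i^R(S,C)=(0)$ for $i\ge2$. By \eqref{eq1} we get $\Tor_i^R(S,k)=(0)$ for $i>d$, which contradicts Fact \ref{fact} (3).

Thus Setup \ref{setup} is satisfied, with $\fkc=\m$. By Theorem \ref{core}, the ring $S$ is Gorenstein. Fact \ref{fact} (2) then gives $t=r$, that is, $\mu_R(I)=d+r$.

It remains to prove (1) and (2). Since $S$ is Gorenstein, Lemma \ref{tor} gives $\Tor_i^R(S,\rmK_R)\cong S^{\oplus u_i}$, where $u_0=r$ and $u_i=(r^2-1)r^{i-1}$ for $i\ge1$. As $\varphi(1)\notin\m\rmK_R$, the map $S\otimes\varphi:S\to S^{\oplus r}$ is a split injection. Therefore
\begin{equation}\label{eq2}
\Tor_i^R(S,C)\cong S^{\oplus v_i},\qquad\text{where}\quad\sum_{i\ge0}v_iz^i=(r-1)\,\frac{1+z}{1-rz};
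\end{equation}
explicitly, $v_0=r-1$ and $v_i=u_i$ for $i\ge1$. By Lemma \ref{formal}, we have $S\lotimes_RC\cong\bigoplus_iS^{\oplus v_i}[i]$ in $\rmD(S)$. Tensoring with the Koszul complex and using \eqref{eq1}, we obtain
\begin{equation}\label{eq3}
(S\lotimes_Rk)^{\oplus(r-1)}\cong\bigoplus_{i\ge0}\bbK^{\oplus v_i}[i]\quad\text{in }\rmD(S),
\end{equation}
where $\bbK=\bbK(\xx;R)\otimes_RS$.

$(1)$ Compare the lengths of the homology modules in \eqref{eq3}. By Fact \ref{fact} (3), we get
$$
(r-1)\,\frac{(1+z)^d}{1-rz}=(r-1)\,\frac{1+z}{1-rz}\sum_{j\ge0}\ell_S(\rmH_j(\bbK))z^j .
$$
Hence $\ell_S(\rmH_j(\bbK))=\binom{d-1}{j}$ for all $j$. The case $j=0$ says that $\xx$ generates the maximal ideal of $S$. So $S$ has embedding dimension $e\le d-1$.

After an invertible linear change over $S$, the sequence $\xx$ consists of a minimal generating set $\boldsymbol y$ of that maximal ideal, followed by $d-1-e$ zeros. The case $j=1$ then gives
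$$
\ell_S(\rmH_1(\bbK(\boldsymbol y;S)))=(d-1)-(d-1-e)=e .
$$
Since $\dim S=0$, the ring $S$ is a complete intersection by \cite[Theorem 2.3.3]{BH}.

$(2)$ Apply $k\lotimes_S-$ to \eqref{eq3} and compare the lengths of the homology modules again. The complex $k\otimes_S\bbK$ has zero differential, so
$$
(r-1)\,\rmP^R_k(z)=(r-1)\,\frac{1+z}{1-rz}\,(1+z)^{d-1}.
$$
This is the asserted formula. Its coefficient of $z$ shows that $\mu_R(\m)=d+r$.
\end{proof}

\begin{rem}
For $d=1$, assertion (1) says that $I=\m$, which recovers the theorem of \cite{GTT2}. Assertion (2) is an obstruction to the existence of Ulrich ideals: a non-Gorenstein almost Gorenstein ring whose embedding dimension differs from $d+\rmr(R)$ has none.
\end{rem}

In dimension two the proof determines each Ulrich ideal from its colength.

\begin{cor}\label{chain}
Let $R$ be a two-dimensional almost Gorenstein local ring which is not Gorenstein. Then the Ulrich ideals of $R$ are totally ordered by inclusion. If $R$ is Gorenstein on the punctured spectrum, there are only finitely many of them.
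\end{cor}

\begin{proof}
By faithful flatness, we may assume that $k$ is infinite. Fix $C$ and $x=x_1$ as in Lemma \ref{almost}, and set $r=\rmr(R)$. Let $I$ be an Ulrich ideal and $\ell=\ell_R(R/I)$. Then $x^\ell\in I$, so $x^\ell C\subseteq IC$. By \eqref{eq2} we have $C/IC\cong(R/I)^{\oplus(r-1)}$, which has length $(r-1)\ell$. As $x$ is $C$-regular, $C/x^\ell C$ has the same length. Hence $IC=x^\ell C$, and
$$
I=IC:_RC=x^\ell C:_RC .
$$
This proves the first assertion.

Let $\psi\in\Hom_R(\rmK_R,R)$ and $a\in\psi(\rmK_R)$. Multiplication by $a$ on $R$ factors through $\rmK_R$, so $a$ kills $\Ext^{3}_R(R/I,R)\cong(R/I)^{\oplus(r^2-1)}$. Thus $I$ contains the trace ideal of $\rmK_R$. If $R$ is Gorenstein on the punctured spectrum, the trace ideal is $\m$-primary, and therefore $\ell$ is bounded.
\end{proof}

\section{Ulrich ideals in Goto rings}\label{sec5}

We turn to the rings that lie beyond almost Gorenstein rings in the stratification of \cite{E}.

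\begin{proof}[Proof of Theorem \ref{main2}]
Consider the exact sequence $0\to R\xrightarrow{a_1}\omega\to C\to0$ and let $\xx=a_2,\ldots,a_d$. By Lemma \ref{extended} (1) and Fact \ref{fact} (1), Setup \ref{setup} is satisfied, with $\fkc=Q:_RJ$. By Lemma \ref{extended} (2), we have $\ell_R(R/\fkc)=\ell_R(J^2/QJ)$. So assertion (1) follows from Proposition \ref{lift}.

If $J^2/QJ$ is cyclic, then $R/\fkc$ is Gorenstein, again by Lemma \ref{extended} (2). Theorem \ref{core} shows that $R/I$ is Gorenstein. Hence $\mu_R(I)=d+\rmr(R)$ by Fact \ref{fact} (2).
\end{proof}

The condition $\m^{n-1}J^2\not\subseteq QJ$ below is the one under which the structure theorems for $n$-Goto rings in \cite{E} are proved.

\begin{cor}\label{goto}
Let $R$ be an $n$-Goto ring with respect to $Q$, with extended canonical ideal $J$. Suppose that $n\le2$, or that $\m^{n-1}J^2\not\subseteq QJ$. Then every Ulrich ideal $I$ of $R$ satisfies
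$$
\mu_R(I)\in\{d+1,\ d+\rmr(R)\}.
$$
\end{cor}

\begin{proof}
By Fact \ref{fact} (2), we may assume that $R$ is not Gorenstein. Lemma \ref{extended} shows that $J^2/QJ$ is the canonical module of a ring of length $n\ge1$. If $n\le2$, this ring is Gorenstein, so $J^2/QJ$ is cyclic. If $\m^{n-1}(J^2/QJ)\ne(0)$, then each of the $n$ layers of the $\m$-adic filtration of $J^2/QJ$ has length one, so $J^2/QJ$ is cyclic in this case as well. Now apply Theorem \ref{main2} (2).
\end{proof}

Theorem \ref{core} is not confined to Ulrich ideals. The behavior of Goto rings under flat local maps is studied in \cite[Section 3]{E} under the assumption that the closed fiber is Artinian and Gorenstein. When $J^2/QJ$ is cyclic and the base ring is not Gorenstein, the second half of this assumption is automatic.

\begin{cor}\label{flat}
Let $R$, $Q$, and $J$ be as in Theorem \ref{main2}, and suppose that $J^2/QJ$ is cyclic. Let $(R_0,\m_0)\to R$ be a flat local homomorphism of Noetherian local rings such that $R/\m_0R$ is Artinian. Then $R_0$ or $R/\m_0R$ is Gorenstein.
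\end{cor}

\begin{proof}
Set $I=\m_0R$. By flatness, $\Ext^i_R(R/I,R)\cong\Ext^i_{R_0}(R_0/\m_0,R_0)\otimes_{R_0}R$, which is free over $R/I$. If $R_0$ is not Gorenstein, this module is nonzero for some $i>d$. The assertion then follows from Lemma \ref{extended} and Theorem \ref{core}.
\end{proof}

\section{Examples arising from flat extensions}\label{sec6}

Let $k$ be a field. All the examples rest on one observation. Let $(R_0,\m_0)$ be a singular Cohen-Macaulay local ring with $\m_0^2=\fkb\m_0$ for a parameter ideal $\fkb$, and let $R$ be a local $R_0$-algebra that is free of finite rank. Then $\m_0R$ is an Ulrich ideal of $R$, minimally generated by $\mu_{R_0}(\m_0)$ elements.

The first example shows that nothing more can be said about $R/I$ in Theorem \ref{main1} (1).

\begin{ex}\label{ex1}
Let $d\ge2$ and $r\ge2$. Let $f_1,\ldots,f_{d-1}$ be any system of parameters of $P=k[[x_1,\ldots,x_{d-1}]]$. Then there are an almost Gorenstein local ring $R$ of dimension $d$ and type $r$, and an Ulrich ideal $I$ of $R$, such that $R/I\cong P/(f_1,\ldots,f_{d-1})$.
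\end{ex}

\begin{proof}
Let $V=k[[X^{r+1},X^rY,\ldots,Y^{r+1}]]$ and $w_1=Y^{r+1}$. Set
$$
R_0=V[[w_2,\ldots,w_{d-1}]]\quad\text{and}\quad P_0=k[[w_1,\ldots,w_{d-1}]].
$$
The maximal ideal $\m_0$ of $R_0$ satisfies $\m_0^2=(X^{r+1},w_1,\ldots,w_{d-1})\m_0$.

The canonical module $\rmK_V$ is the submodule of $k[[X,Y]]$ generated by the $r$ monomials of degree $r-1$. The quotient $\rmK_V/VX^{r-1}$ is free over $k[[w_1]]$ on the monomials $X^iY^{r-1-i}$ with $0\le i\le r-2$. These all have the same degree, so the quotient becomes a $k$-vector space modulo $w_1$. Extending scalars to $R_0$, we get an exact sequence $0\to R_0\to\rmK_{R_0}\to C_0\to0$ in which $C_0$ is $P_0$-free of rank $r-1$ and $\m_0C_0=(w_1,\ldots,w_{d-1})C_0$.

Make $P$ a finite free $P_0$-algebra by $w_i\mapsto f_i$, and set $R=R_0\otimes_{P_0}P$. Then $R$ is local and free over $R_0$, with Gorenstein closed fiber $P/(f_1,\ldots,f_{d-1})$. So $I=\m_0R$ is an Ulrich ideal with the required quotient, $\rmK_R\cong\rmK_{R_0}\otimes_{R_0}R$, and $\rmr(R)=r$.

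The module $C=C_0\otimes_{P_0}P$ is the cokernel of an embedding $R\to\rmK_R$. It is $P$-free of rank $r-1$, and $\m C=(x_1,\ldots,x_{d-1})C$. Hence $\rme^0_\m(C)=r-1=\mu_R(C)$, and $R$ is almost Gorenstein.
\end{proof}

Next, both values in Corollary \ref{goto} can occur in a single $2$-Goto ring. So Question \ref{question} has a negative answer at the very next step of the stratification. In dimension one, $J^2/QJ\cong K^2/K$ for the fractional canonical ideal $K=a_1^{-1}\omega$.

\begin{ex}\label{ex2}
Let $R=k[[T^6,T^8,T^9,T^{10}]]$. It is free over $R_0=k[[T^6,T^8,T^{10}]]$ with basis $1,T^9$. We have $\rmr(R)=2$ and $K=R+RT^2$. Moreover $K^2=K^3$, and $K^2/K$ has $k$-basis $T^4,T^{13}$. So $R$ is $2$-Goto.

The ideal $\m_0R=(T^6,T^8,T^{10})$ is Ulrich with $3=d+\rmr(R)$ generators. The ideal $I=(T^6,T^9)$ is Ulrich with $2=d+1$ generators. Indeed, $I^2=T^6I$, and the isomorphism $R/(T^6)\cong(R_0/(T^6))[Z]/(Z^2)$ shows that $I/(T^6)\cong R/I$.
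\end{ex}

We close with a Goto ring showing that $J^2/QJ$ has to be cyclic in Theorem \ref{main2} (2).

\begin{ex}\label{ex3}
Let $R=k[[T^9,T^{12},T^{15},T^{16},T^{20}]]$. The pseudo-Frobenius numbers of its semigroup are $19,22,23,26$. Hence $\rmr(R)=4$ and $K=(R+RT^3)(R+RT^4)$. Since $T^9,T^{12}\in R$, we have $K^2=K^3$. The module $K^2/K$ has $k$-basis $\{T^i\mid i=6,8,10,11,14,17,26\}$. So $R$ is $7$-Goto, and $K^2/K$ is not cyclic.

The ring $R$ is free over $R_0=k[[T^{12},T^{16},T^{20}]]$ with basis $1,T^9,T^{15},T^{18}$. Therefore $I=(T^{12},T^{16},T^{20})$ is an Ulrich ideal of $R$. It has $3$ generators, whereas $d+1=2$ and $d+\rmr(R)=5$.
\end{ex}

\end{document}
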